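\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,graphicx}
\usepackage[hidelinks]{hyperref}

\newcommand{\Dashv}{\mathrel{\reflectbox{$\vDash$}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\lcontr}{\mathsf{C}^\leftarrow}
\newcommand{\rcontr}{\mathsf{C}^\rightarrow}
\newcommand{\lmove}{\mathsf{M}^\leftarrow}
\newcommand{\rmove}{\mathsf{M}^\rightarrow}
\newcommand{\leftimp}{\rightarrowtail}
\newcommand{\rightimp}{\twoheadrightarrow}
\newcommand{\fuse}{\bullet}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}

\title{Proof Checking in Ordered Adjoint Logic by Erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Ordered adjoint logic lets each hypothesis have its own combination of
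  weakening, one-sided contraction, and one-sided mobility.  Roshal and
  Pfenning showed that its natural deduction proofs can be checked even when
  all structural inferences are omitted.  Their argument permutes contraction
  with the other structural rules.  We give a simpler proof of the soundness,
  completeness, and termination of their procedure.  It rests on one lemma: in
  a sequence of structural inferences that ends without repeated variables,
  all but one occurrence of each variable can be erased from every context.

  We also give a short proof of their cut elimination theorem, by a known
  substitution technique.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The antecedents of a sequent behave as a set, a multiset, or a list, depending
on which of Gentzen's structural rules~\cite{Gentzen35} are retained.
Multisets give linear logic~\cite{Girard87}, and lists give the Lambek
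calculus~\cite{Lambek58}.  Several such disciplines can share one system,
either through subexponentials, which Kanovich et al.~\cite{Kanovich19}
studied in the ordered case, or through the modes and shifts of adjoint
logic~\cite{Benton94,Pruiksma18,Jang24}.

Roshal and Pfenning~\cite{Roshal26} bring these lines together in
\emph{ordered adjoint logic} and prove two principal results.  The sequent
calculus has cut elimination, and proof checking in natural deduction is
decidable when the structural rules are implicit.  The second result is the
more delicate.  Between two logical inferences, a derivation may create, move,
and merge any number of copies of a hypothesis, while their checker passes only
contexts without repetitions from one logical inference to the next.  To show
that nothing is lost, they first commute contraction with the other structural
rules.  They use this in an induction that restricts weakening, then prove a
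lemma on normal forms of concatenated contexts, and finally treat the logical
rules by cases.

In this paper we replace the three preparatory results by one observation.
Mark one occurrence of each variable in each context of a sequence of
structural inferences, and erase the rest.  If the marks are suitably chosen,
every inference stays legal or becomes trivial.  For a variable that contracts
only to the left, for instance, we mark the leftmost copy.  Contraction never
deletes it, and moving any copy can shift the leftmost position only in the
direction of that move.  The argument looks at one inference at a time and
permutes nothing.  It also lets us treat all logical rules in two cases.

\autoref{sec:seq} recalls the sequent calculus and proves cut elimination.
\autoref{sec:nd} recalls the two natural deduction calculi and gives the new
proof of decidability.  The two proofs are independent, and neither assumes a
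result from the literature.

\section{Ordered Adjoint Sequent Calculus}
\label{sec:seq}

The systems in this paper are those of~\cite{Roshal26}, in compressed
notation.  We fix a preorder of \emph{modes} and sets
$\sigma(m) \subseteq \{\W,\lcontr,\rcontr,\lmove,\rmove\}$ such that $k \geq m$
implies $\sigma(k) \supseteq \sigma(m)$.  Every proposition $A_m$ has a mode
$m$.  A \emph{context} $\Omega$ is a list of hypotheses $x{:}A_m$.  A variable
may occur several times, always with the same proposition.  We abbreviate
$x{:}A_m$ to $x$ or to $A$, and write $\sigma(x)$ for $\sigma(m)$.  We write
$\Omega \geq r$ if all modes in $\Omega$ are at least $r$.

\subsection{Structural Rules}

A \emph{step} $\Omega \to \Omega'$ acting on $x$ has one of the following
forms.  It is allowed when its name belongs to $\sigma(x)$.
\[
\begin{array}{l@{\qquad}rcl}
  \W      & \Omega_L\,\Omega_R & \to & \Omega_L\,x\,\Omega_R \\
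  \lcontr & \Omega_L\,x\,\Omega_M\,x\,\Omega_R & \to & \Omega_L\,x\,\Omega_M\,\Omega_R \\
  \rcontr & \Omega_L\,x\,\Omega_M\,x\,\Omega_R & \to & \Omega_L\,\Omega_M\,x\,\Omega_R \\
  \lmove  & \Omega_L\,\Omega_M\,x\,\Omega_R & \to & \Omega_L\,x\,\Omega_M\,\Omega_R \\
  \rmove  & \Omega_L\,x\,\Omega_M\,\Omega_R & \to & \Omega_L\,\Omega_M\,x\,\Omega_R
\end{array}
\]
Thus a step inserts, deletes, or relocates one occurrence, and a variable once
present stays present.  A deleted occurrence is \emph{contracted into} the
other displayed one.  Whether this is allowed depends only on $\sigma(x)$ and
on which of the two comes first.  A \emph{reduction} is a finite, possibly
empty, sequence of steps.  The structural rules of the sequent calculus infer
$\Omega' \vdash C$ from $\Omega \vdash C$ when $\Omega \to \Omega'$.

\subsection{Logical Rules}

Following Zeilberger~\cite{Zeilberger08}, we describe connectives by patterns.
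A compound proposition is either \emph{positive}, with a family of
\emph{patterns} $\Delta$, or \emph{negative}, with a family of
\emph{copatterns} $(\Delta,\Delta',B)$.  Here $\Delta$ and $\Delta'$ are lists
of immediate subformulas, and $B$ is an immediate subformula.
\[
\begin{array}{l@{\quad}l@{\qquad\qquad}l@{\quad}l}
  \text{positive} & \text{patterns} & \text{negative} & \text{copatterns} \\ \hline
  A \fuse B & A\,B & A \rightimp B & (\cdot,A,B) \\
  \one & \cdot & A \leftimp B & (A,\cdot,B) \\
  \oplus\{A^\ell\}_{\ell \in L} & A^\ell \ \ (\ell \in L)
    & \with\{A^\ell\}_{\ell \in L} & (\cdot,\cdot,A^\ell) \ \ (\ell \in L) \\
  \down^k_m A_k & A_k & \up^m_l A_l & (\cdot,\cdot,A_l)
\end{array}
\]
Both shifts have mode $m$, where $k \geq m \geq l$.  The other connectives
preserve the mode.  For $\Delta = B_1 \ldots B_n$, the notation
$\Theta \vdash \Delta$ stands for $n$ premises $\Theta_i \vdash B_i$ with
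$\Theta = \Theta_1 \ldots \Theta_n$.  The remaining rules are:
\[
\begin{array}{c}
  \dfrac{}{A \vdash A}\,\mathsf{id}
  \qquad\qquad
  \dfrac{\Omega \vdash A \qquad \Omega_L\,A\,\Omega_R \vdash C}
        {\Omega_L\,\Omega\,\Omega_R \vdash C}\,\mathsf{cut}
  \\[1.3em]
  \dfrac{\Omega \vdash \Delta}{\Omega \vdash A}\,{+}R
  \qquad\qquad
  \dfrac{\Omega_L\,\Delta\,\Omega_R \vdash C \quad \text{for all patterns of $A$}}
        {\Omega_L\,A\,\Omega_R \vdash C}\,{+}L
  \\[1.3em]
  \dfrac{\Delta\,\Omega\,\Delta' \vdash B \quad \text{for all copatterns of $A$}}
        {\Omega \vdash A}\,{-}R
  \\[1.3em]
  \dfrac{\Theta \vdash \Delta \qquad \Theta' \vdash \Delta' \qquad \Omega_L\,B\,\Omega_R \vdash C}
        {\Omega_L\,\Theta\,A\,\Theta'\,\Omega_R \vdash C}\,{-}L
\end{array}
\]
The rules ${+}R$ and ${-}L$ use one pattern or copattern of $A$.  Every sequent
$\Omega \vdash C_r$ in a derivation must be \emph{well formed}, meaning
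$\Omega \geq r$.  This requirement amounts to the side conditions on modes
in~\cite[Fig.~1]{Roshal26}.  Variable names do not affect derivability, since
any naming of the end sequent can be propagated upward, with fresh names for
new hypotheses.

\subsection{Cut Elimination}

We adapt the ``deep'' strategy of Bra\"uner and de Paiva~\cite{Brauner96},
which Kanovich, Kuznetsov, and Scedrov~\cite{Kanovich17} applied to an ordered
subexponential.  Here it is used for every connective.

\begin{theorem}[Cut Elimination]
  \label{thm:cut}
  Every derivable sequent has a cut-free derivation.
\end{theorem}
\begin{proof}
  In this proof, derivable means derivable without cut.  By removing topmost
  cuts, it suffices to derive $\Omega_L\,\Omega\,\Omega_R \vdash C_r$ given
  cut-free derivations $\DD$ of $\Omega \vdash A_m$ and $\EE$ of
  $\Omega_L\,(x{:}A_m)\,\Omega_R \vdash C_r$, with $x$ fresh.  Note that
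  $\Omega \geq m \geq r$.  We use induction on $A$, and then on $\DD$.
  \begin{description}
  \item[Case:] $\DD$ is an identity.  Then $\EE$ is the required derivation.
  \item[Case:] $\DD$ ends in a left or structural rule.  Apply the induction
    hypothesis to the premises that inherit the succedent $A$, and repeat the
    rule between $\Omega_L$ and $\Omega_R$.  The new sequents are well formed
    because $m \geq r$.
  \item[Case:] $\DD$ ends in a right rule.  Replace every occurrence of $x$ in
    $\EE$ by $\Omega$.  The sequents stay well formed because
    $\Omega \geq m$.  We check, from the leaves down, that they stay derivable.

    An inference that does not act on $x$ remains an instance of its rule.  An
    identity on $x$ becomes the conclusion of $\DD$.  A step on $x$ is carried
    out on the members of $\Omega$ one at a time, as monotonicity of $\sigma$
    permits.

    For ${+}L$ on $x$, the derivation $\DD$ has premises
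    $\Omega \vdash \Delta$ for some pattern $\Delta$.  After the replacement,
    the matching premise of ${+}L$ has the form
    $\Psi_L\,\Delta\,\Psi_R \vdash C'$.  Cuts on the members of $\Delta$ give
    the new conclusion $\Psi_L\,\Omega\,\Psi_R \vdash C'$.

    For ${-}L$ on $x$, the premises after the replacement have the form
    $\Theta \vdash \Delta$, $\Theta' \vdash \Delta'$, and
    $\Psi_L\,B\,\Psi_R \vdash C'$, while $\DD$ has a premise
    $\Delta\,\Omega\,\Delta' \vdash B$.  Cuts on $B$ and on the members of
    $\Delta$ and $\Delta'$ give the new conclusion
    $\Psi_L\,\Theta\,\Omega\,\Theta'\,\Psi_R \vdash C'$.

    All these cuts are on proper subformulas of $A$, so they are admissible by
    the induction hypothesis. \qed
  \end{description}
\end{proof}

The multicut of~\cite[Theorem~1]{Roshal26} replaces $n$ occurrences of $A$ by
$\Omega$.  It is admissible as $n$ successive cuts.  An identity at a compound
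proposition reduces to identities at its immediate subformulas, by ${+}R$
followed by ${+}L$, or by ${-}L$ followed by ${-}R$.

\section{Natural Deduction}
\label{sec:nd}

As in~\cite{Roshal26}, we now take $\oplus$ and $\with$ to be binary.

\subsection{Explicit Structural Rules}

In the judgment $\Gamma \vdash C_r \dashv \Omega$, the finite set $\Gamma$
holds the hypotheses in scope and the context $\Omega$ lists those in use.  The
structural rules infer $\Gamma \vdash C_r \dashv \Omega'$ from
$\Gamma \vdash C_r \dashv \Omega$ when $\Omega \to \Omega'$.  From now on,
steps are relative to $\Gamma$ and $r$: weakening may insert $x{:}A_m$ only if
it belongs to $\Gamma$ and $m \geq r$.

The logical rules are shown in \autoref{fig:nd}, with $\Gamma$ suppressed.  The
members of $\Delta$ and $\Delta'$ are \emph{discharged}.  They get distinct
fresh variables, which are added to $\Gamma$ in that premise and occur nowhere
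else in its context.  By inspection, every derivable judgment has
$\Omega \subseteq \Gamma$ and $\Omega \geq r$.  The side condition in the last
row therefore matters only for $\up I$.

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\qquad}l@{\qquad}l}
  \text{rule} & \text{premises} & \text{conclusion} \\ \hline
  \multicolumn{3}{c}{\text{\emph{First group}}} \\
  \mathsf{hyp} & (x{:}A \in \Gamma) & A \dashv x \\
  \one I & & \one \dashv \cdot \\
  {\fuse} I & A \dashv \Omega_L, \quad B \dashv \Omega_R
    & A \fuse B \dashv \Omega_L\,\Omega_R \\
  {\rightimp} E & A \rightimp B \dashv \Omega_L, \quad A \dashv \Omega_R
    & B \dashv \Omega_L\,\Omega_R \\
  {\leftimp} E & A \leftimp B \dashv \Omega_R, \quad A \dashv \Omega_L
    & B \dashv \Omega_L\,\Omega_R \\
  \down I & A_k \dashv \Omega & \down^k_m A_k \dashv \Omega \\
  \up E & \up^m_l A_l \dashv \Omega & A_l \dashv \Omega \\
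  \one E, {\fuse} E, {\oplus} E, \down E
    & A_m \dashv \Omega_M \quad (m \geq r), & C_r \dashv \Omega_L\,\Omega_M\,\Omega_R \\
    & \multicolumn{2}{@{}l}{C_r \dashv \Omega_L\,\Delta\,\Omega_R \text{ for all patterns of $A$}} \\ \hline
  \multicolumn{3}{c}{\text{\emph{Second group}}} \\
  {\oplus} I_i & A^i \dashv \Omega & A^1 \oplus A^2 \dashv \Omega \\
  {\with} E_i & A^1 \with A^2 \dashv \Omega & A^i \dashv \Omega \\
  {\rightimp} I, {\leftimp} I, {\with} I, \up I
    & (\Omega \geq m), & A_m \dashv \Omega \\
    & \multicolumn{2}{@{}l}{B \dashv \Delta\,\Omega\,\Delta' \text{ for all copatterns of $A$}}
\end{array}
\]
\caption{Logical rules of ordered natural deduction}
\label{fig:nd}
\end{figure}

A discharged variable occurs just once in its premise.  Moreover, two premises
of a rule share either all of their undischarged context or none of it.  Hence
every rule has the following property.
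\begin{quote}
  $(*)$\quad Two occurrences of the same variable in a premise are both passed
  to the conclusion, in the same order.  Any other premise that shares one of
  them shares both, again in that order.
\end{quote}

\subsection{Implicit Structural Rules}
\label{sec:implicit}

A \emph{skeleton} $\pi$ for $\Gamma \vdash C_r$ is a finite tree of logical
inferences with the ordered contexts left out.  Each $\mathsf{hyp}$ leaf names
its variable.  We write $\pi \dashv \Omega$ if some derivation of
$\Gamma \vdash C_r \dashv \Omega$ becomes $\pi$ when its ordered contexts and
structural inferences are dropped.  A context is \emph{normal} if no variable
occurs in it twice.  \emph{Proof checking} asks whether $\pi \dashv N$ holds
for a given normal $N$, or for some normal $N$.  The input includes $\geq$ and
$\sigma$ on the modes involved.

Kanovich et al.~\cite{Kanovich19} observed that a move can be simulated by
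inserting a copy at the destination and contracting the original into it.  So,
without changing the relation $\pi \dashv \Omega$, we may assume as
in~\cite{Roshal26} that
\begin{equation}
  \label{eq:closure}
  \W,\lcontr \in \sigma(m) \;\Rightarrow\; \lmove \in \sigma(m),
  \qquad
  \W,\rcontr \in \sigma(m) \;\Rightarrow\; \rmove \in \sigma(m).
\end{equation}

A reduction is \emph{restricted} if each of its weakenings inserts a variable
that is not yet present.  Let $\NF_{\Gamma,r}(\Omega)$ be the set of normal
contexts reachable from $\Omega$ by restricted reductions.

The implicit calculus assigns a set $\Xi(\pi)$ of contexts to each skeleton
$\pi$ for $\Gamma \vdash C_r$.  Let $\pi_1,\ldots,\pi_k$ be the immediate
subtrees of $\pi$.  Consider the instances of its last rule in which, for every
$j$, the context of the $j$th premise lies in $\Xi(\pi_j)$.  Let $K(\pi)$ be
the set of contexts of their conclusions, and put
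\[
  \Xi(\pi) =
  \begin{cases}
    \bigcup_{\Omega \in K(\pi)} \NF_{\Gamma,r}(\Omega)
      & \text{if the rule is in the first group,} \\
    K(\pi) & \text{if it is in the second.}
  \end{cases}
\]
This is the judgment $\Gamma \vdash C_r \Dashv \Xi(\pi)$
of~\cite[Fig.~3]{Roshal26}, with two conventions made explicit.  In a positive
elimination, $\Omega_L$ and $\Omega_R$ are chosen together, as a pair common to
all branches.  Failure is represented by the empty set, which propagates to the
root.

\subsection{Correctness and Termination}
\label{sec:correctness}

\begin{lemma}[Erasure]
  \label{lem:erasure}
  Suppose $\Omega$ reduces to a normal context $N$.  Then one occurrence of
  each variable of $\Omega$ can be marked so that:
  \begin{enumerate}
  \item[(a)] the list of marked occurrences reduces to $N$ through normal
    contexts;
  \item[(b)] of any two occurrences of the same variable in $\Omega$, one is
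    unmarked and can be contracted into the other.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let the reduction be $\Omega = \Omega_0 \to \cdots \to \Omega_n = N$.  In
  every $\Omega_i$ that contains $x$, we mark an occurrence of $x$ as follows.
  \begin{enumerate}
  \item If $x$ admits exactly one contraction, mark the leftmost occurrence
    when this is $\lcontr$, and the rightmost when it is $\rcontr$.
  \item If $x$ admits both contractions and weakening, mark the leftmost
    occurrence.
  \item Otherwise, mark the occurrence that survives to $N$.
  \end{enumerate}
  The third choice is possible because such an $x$ lacks weakening or has no
  contraction.  Without weakening, its occurrence in $N$ was present from the
  start.  Without contraction, every occurrence survives, so there is only one.

  For (b), in Cases 1 and 2 we contract toward the side on which we mark.  In
  Case~3, a repeated variable admits both contractions, so we may delete
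  whichever occurrence is unmarked.

  For (a), let $N_i$ be the list of marked occurrences in $\Omega_i$.  It is
  normal, and $N_n = N$.  We show that $N_i = N_{i+1}$ or $N_i \to N_{i+1}$.
  Let $\Omega_i \to \Omega_{i+1}$ act on $x$.  This affects neither the order
  nor the marks of the other variables, so $N_i$ and $N_{i+1}$ agree apart from
  $x$.  If $x$ is absent from $\Omega_i$, the step is a weakening, and so is
  $N_i \to N_{i+1}$.  Otherwise, define the \emph{position} of an occurrence of
  $x$ as the number of marked occurrences of other variables to its left.  It
  suffices to show that the position of the marked $x$ changes only in a
  direction in which $x$ is mobile.
  \begin{description}
  \item[Case 1:] By symmetry, let the contraction be $\lcontr$.  The marked
    position is the minimum of the positions of $x$.  Contraction preserves
    this minimum.  A move can change it only in the direction of that move.
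    Weakening can only lower it, and then $\lmove \in \sigma(x)$
    by~\eqref{eq:closure}.
  \item[Case 2:] By~\eqref{eq:closure}, $x$ is mobile in both directions.
  \item[Case 3:] The mark stays on the same occurrence, whose position changes
    only when the step moves it. \qed
  \end{description}
\end{proof}

As an example of Case 1, let $\sigma(x) = \{\lcontr,\rmove\}$.  With the marks
on $x$ underlined, the reduction
\[
  \underline{x}\,y\,x\,z \;\to\; y\,\underline{x}\,z\,x \;\to\; y\,\underline{x}\,z
\]
moves the first $x$ to the end and then deletes it.  Erasure leaves the single
move $x\,y\,z \to y\,x\,z$.

\begin{theorem}[Correctness]
  \label{thm:correct}
  For every skeleton $\pi$, the set $\Xi(\pi)$ consists of exactly the normal
  contexts $N$ with $\pi \dashv N$.
\end{theorem}
\begin{proof}
  By induction on $\pi$.  If $N \in \Xi(\pi)$, the induction hypothesis gives
  derivations of the premises used to construct $N$.  We apply the last rule to
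  them, followed in the first group by the reduction to $N$.  Thus
  $\pi \dashv N$.  Also $N$ is normal: in the first group by definition, and in
  the second because it is part of a normal premise.

  Conversely, let $\pi \dashv N$ with $N$ normal.  The derivation ends in a
  logical inference whose conclusion has some context $\Omega$, followed by a
  reduction from $\Omega$ to $N$.
  \begin{description}
  \item[Case:] The rule is in the first group.  Mark $\Omega$ by
    Lemma~\ref{lem:erasure}.  Suppose a premise has two occurrences of the same
    variable.  By $(*)$ both appear in $\Omega$, so by (b) one is unmarked and
    can be contracted into the other.  Delete it from the conclusion and from
    every premise that contains it.  By $(*)$ the deletion is a contraction in
    each such premise.  We thus have another instance of the rule, whose
    premises are derivable with the same skeletons.  Property (b) still holds
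    for the remaining occurrences.

    Repeat this until all premises are normal, and let $\Omega'$ be what is
    left of $\Omega$.  By the induction hypothesis, $\Omega' \in K(\pi)$.  No
    marked occurrence has been deleted.  By (b), we can contract each unmarked
    occurrence in $\Omega'$ into the marked occurrence of its variable.  By
    (a), we can continue to $N$ through normal contexts.  No weakening in this
    reduction creates a repetition, so
    $N \in \NF_{\Gamma,r}(\Omega') \subseteq \Xi(\pi)$.
  \item[Case:] The rule is in the second group.  Each premise has a context
    $\Delta\,\Omega\,\Delta'$, with $\Delta$ and $\Delta'$ possibly empty.  Its
    scope includes $\Gamma$ and its mode is at most $r$.  We can therefore
    perform the reduction from $\Omega$ to $N$ inside each premise.  The
    resulting contexts $\Delta\,N\,\Delta'$ are normal, since discharged
    variables are fresh.  As $N \geq r$, the rule still applies, and the
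    induction hypothesis gives $N \in K(\pi) = \Xi(\pi)$. \qed
  \end{description}
\end{proof}

We can now read off Theorems 7, 8, and 9 of~\cite{Roshal26}.

\begin{theorem}[Decidability of Proof Checking]
  \label{thm:decidable}
  \begin{enumerate}
  \item \emph{(Termination)} The sets $\NF_{\Gamma,r}(\Omega)$ and $\Xi(\pi)$
    are finite and computable.
  \item \emph{(Soundness)} If $\Gamma \vdash C_r \Dashv \Xi$, then
    $\Gamma \vdash C_r \dashv \Omega$ for every $\Omega \in \Xi$.
  \item \emph{(Completeness)} If $\Gamma \vdash C_r \dashv \Omega$, then
    $\Gamma \vdash C_r \Dashv \Xi$ for some
    $\Xi \supseteq \NF_{\Gamma,r}(\Omega)$.
  \end{enumerate}
  Parts 2 and 3 preserve the skeleton, and proof checking is decidable.
\end{theorem}
\begin{proof}
  A restricted reduction inserts each variable of $\Gamma$ at most once.  Hence
  only finitely many contexts are reachable from $\Omega$, and a graph search
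  computes $\NF_{\Gamma,r}(\Omega)$.  A context can be split in only finitely
  many ways, so $K(\pi)$ and $\Xi(\pi)$ are computed by recursion on $\pi$.

  Part 2 is contained in \autoref{thm:correct}.  For Part 3, let $\pi$ be the
  skeleton of the given derivation.  Appending structural inferences shows that
  $\pi \dashv N$ for each $N \in \NF_{\Gamma,r}(\Omega)$, so $N \in \Xi(\pi)$
  by \autoref{thm:correct}.  By the same theorem, proof checking amounts to
  testing whether $N \in \Xi(\pi)$, or whether $\Xi(\pi) \neq \emptyset$. \qed
\end{proof}

\section{Discussion and Related Work}
\label{sec:discussion}

The calculi, the checking procedure, and the statements of
Theorems~\ref{thm:cut} and~\ref{thm:decidable} are due to Roshal and
Pfenning~\cite{Roshal26}.  Theirs is the only earlier proof of
\autoref{thm:decidable} that we know.  Our contribution is the argument in
\autoref{sec:correctness}.  It does without their commutation of contraction
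(Lemma~2), their induction for restricted weakening (Theorem~6), and their
concatenation lemma (Lemma~3).  Because Lemma~\ref{lem:erasure}(b) applies to
any two occurrences, wherever they lie, the positive eliminations need no
separate treatment.  In those rules a premise is cut into two pieces that need
not be adjacent in the conclusion, a situation that a lemma about concatenation
does not directly cover.

Limiting repetitions to make a search finite goes back to Gentzen's decision
procedure for intuitionistic propositional logic~\cite{Gentzen35}.  Keeping the
first occurrence of each letter is the familiar normal form in a free left
regular band~\cite{Brown00}.  No such fixed choice suffices here.  If $x$ admits
just the two contractions, and $y$ and $z$ admit no structural rules, then
$x\,y\,x\,z\,x$ reduces to each of $x\,y\,z$, $y\,x\,z$, and $y\,z\,x$, and none
of these reduces to another.  This is why the third marking rule consults the
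given reduction.

For cut elimination we claim no new technique.  Substitution through a
derivation~\cite{Brauner96,Kanovich17} takes the place of the multicut rule and
its condition on multiplicities, and patterns~\cite{Zeilberger08} reduce the
principal logical cases to two.

Since the checking procedure is unchanged, its sets of contexts can still be
exponentially large.  We have not addressed the problem, raised
in~\cite{Roshal26}, of making it efficient.

\end{document}
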